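\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\let\phy\varphi
\let\eps\varepsilon

\newtheorem{Thm}{Theorem}
\newtheorem{Obs}[Thm]{Observation}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\setlist{leftmargin=*}

\begin{document}

\title{Topological Obstructions to Tamed $G_2$-Structures}
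\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donaldson and Segal introduced tamed $G_2$-structures as a seven-dimensional
counterpart of symplectic structures. They are given by a closed 3-form and a
closed 4-form subject to an open pointwise inequality. We prove that they
restrict the topology of a closed manifold much as a curvature condition does.
Surface groups and random groups do not occur as fundamental groups. A virtually
abelian fundamental group has rank $0$, $1$, $3$ or~$7$, as for torsion-free
$G_2$-structures. In rank~$7$ it is a Bieberbach group, and in rank~$3$ the
fibre of the Albanese map has the signature of a K3 surface. No connected sum
with a negatively curved summand is tamed. The proofs combine higher index
theory with a vanishing theorem for a Dirac operator in which Stokes' theorem
takes the place of the Lichnerowicz formula.
\end{abstract}

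\maketitle

The list of known conditions that a closed 7-manifold must satisfy to carry a
torsion-free $G_2$-structure is short; see Joyce~\cite[\S10.2]{Joyce}. Index
theory is a natural place to look for more. Crowley, Goette and
Nordstr\"om~\cite{CGN} used eta-invariants to refine the $\nu$-invariant
of~\cite{CN}, and Goette, Nordstr\"om and Zagier~\cite{GNZ} computed it for
extra-twisted connected sums. Their examples show that one candidate for a new
obstruction, the $G_2$-bordism class, is not an obstruction at all.

The existence problem falls into two parts. First one has to find a closed
3-form and a closed 4-form that are approximately Hodge dual to each other. Then
one has to perturb them to an exact solution. The gluing constructions of
$G_2$-manifolds proceed in this way. Neither form on its own is known to restrict
the topology of a spin manifold. Closed positive 4-forms satisfy an
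$h$-principle~\cite[Theorem~1.8]{CN}. No obstruction to closed positive 3-forms is
known, and the case of $S^7$ is still open~\cite{FF}.

Donaldson and Segal~\cite[\S3]{DS} isolated an open condition on the pair of forms,
modelled on a symplectic form taming an almost complex structure. It provides the
energy bounds for their programme of counting $G_2$-instantons, and Joyce uses a
version of it in his conjectures on associative submanifolds~\cite{JoyceConj}.
The analogy suggests that such structures are topologically as varied as
symplectic manifolds, which can have any finitely presented fundamental
group~\cite{Gompf}. In this paper we show that they are not. Thus the first
part of the existence problem is already obstructed, and some of the obstructions
are index-theoretic.

\subsection*{Tamed $G_2$-structures}

Let $M$ be a closed, connected, oriented 7-manifold. A \emph{tamed pair} on $M$
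consists of a closed 3-form $\phy$ and a closed positive 4-form $\psi$ such that,
at every point,
\begin{equation}\label{eq:tame}
  \alpha\wedge\alpha\wedge\phy<0
  \qquad\text{for all 2-forms $\alpha\ne0$ with }\alpha\wedge\psi=0\;.
\end{equation}
We call $M$ \emph{tamed} if it carries such a pair. By Lemma~\ref{lem:DS}, this
is the case if and only if $M$ has a tamed almost $G_2$-structure in the sense
of~\cite{DS}.

A torsion-free $G_2$-structure gives a tamed pair $(\phy,*\phy)$.
Condition~\eqref{eq:tame} is open and invariant under $GL^+(7,\R)$. So there is a
universal constant $\eps_0>0$ such that a closed $G_2$-structure $\phy$ and a
closed 4-form $\psi$ form a tamed pair as soon as
\[
  \abs{\psi-*\phy}_\phy<\eps_0
\]
everywhere. Nothing is assumed about derivatives, curvature or injectivity
radius. All results below apply to such approximate solutions.

As far as we know, the only restrictions on tamed manifolds available so far
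are the sign conditions on cohomology classes that come directly from the volume
and energy bounds of~\cite{DS}, such as $b_3>0$.

\subsection*{Fundamental groups}

Our first result says that in low degrees the fundamental group of a tamed
manifold has some of the cohomological properties of a 3-manifold group.

\begin{Thm}\label{Thm:groups}
Let $\pi$ be a subgroup of finite index in the fundamental group of a tamed
manifold.
\begin{enumerate}
\item There is an alternating 3-form $\omega$ on $H^1(\pi;\R)$ such that
$\xi\cup\eta=0$ if and only if $\omega(\xi,\eta,\,\cdot\,)=0$. In particular, the map
$\xi\cup\colon H^1(\pi;\R)\to H^2(\pi;\R)$ has even rank for every~$\xi$.
\item Let $E$ be a finite-dimensional unitary representation of $\pi$. If
$H^4(\pi;\R)=0$, then $\dim H^2(\pi;E)\le\dim H^1(\pi;E)$. If also $H^3(\pi;\R)=0$, then
$H^2(\pi;E)=0$.
\end{enumerate}
\end{Thm}

This excludes infinite surface groups, random groups and all K\"ahler groups
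with $b_1>0$. It also excludes Fern\'andez's nilmanifold, which has both a closed
and a coclosed $G_2$-structure; see Examples~\ref{ex:groups} and~\ref{ex:fer}.

By the Cheeger--Gromoll theorem~\cite{CG} and the classification of holonomy
groups, a closed manifold with a torsion-free $G_2$-structure has a finite cover
that is simply connected, the product of a circle and a simply connected
Calabi--Yau 3-fold, $T^3\times K3$, or $T^7$. If the fundamental group is virtually
abelian, the same four cases appear without any control on the Ricci curvature.

\begin{Thm}\label{Thm:abelian}
Let $(\phy,\psi)$ be a tamed pair on $M$, and assume that $\pi_1(M)$ has a subgroup of
finite index isomorphic to $\Z^n$. Then $n\in\{0,1,3,7\}$.
\begin{enumerate}
\item Let $n=3$. Let $\hat M$ be a finite cover with fundamental group $\Z^3$, and let
$F$ be a regular fibre of a map $\hat M\to T^3$ that is an isomorphism on $\pi_1$. Then
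$\int_F\psi\ne0$. If $F$ is oriented so that this integral is positive, then
$\sign(F)=-16$.
\item Let $n=7$. Then $\pi_1(M)$ is the fundamental group of a closed flat 7-manifold
$X$ with holonomy contained in $G_2$, and the classifying map $M\to X$ has
degree~$\pm1$.
\end{enumerate}
\end{Thm}

For example, if $Y$ is a closed simply connected 4-manifold and $T^3\times Y$ is tamed,
then $Y$ is homeomorphic to a K3 surface; see Corollary~\ref{cor:K3}. The signature
and degree conditions come from the families index theorem. They go beyond the
cohomological inequalities behind Theorem~\ref{Thm:groups}.

\begin{Obs}\label{Obs:h}
The spin manifold $T^3\times\#^3(S^2\times S^2)$ has cohomology classes $[\phy]$, $[\psi]$ with
$[\phy]\cup[\psi]>0$ that satisfy the inequalities of Proposition~\ref{prop:HR} for all
unitary local systems. It carries no tamed pair. In particular, tamed pairs
violate the $h$-principle even when these necessary conditions are imposed.
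\end{Obs}

\subsection*{Obstructions from the higher index}

The next result is an analogue of the obstructions to positive scalar curvature
of Gromov and Lawson~\cite{GL} and Rosenberg~\cite{Ros}. Like them, it persists
under arbitrary connected sums.

\begin{Thm}\label{Thm:neg}
Let $X$ be a closed oriented 7-manifold that has a metric of negative sectional
curvature or is locally symmetric of non-compact type. Then $X\#N$ is not tamed,
for any closed oriented 7-manifold $N$.
\end{Thm}

Donaldson and Segal also define tamed almost $\Spin(7)$-structures in dimension~8.
These involve only one closed form. Here our method gives an obstruction
for simply connected manifolds too.

\begin{Thm}\label{Thm:spin7}
If a closed connected 8-manifold $W$ has a tamed almost $\Spin(7)$-structure, then
$\hat A(W)\ge1-b_1(W)$. In particular, if $b_1(W)=0$, then $W$ has no metric of positive
scalar curvature and no nontrivial circle action.
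\end{Thm}

\subsection*{The method}

The 4-form $\psi$ defines a self-adjoint operator $D$ on $\Omega^0\oplus\Omega^1$ with the
symbol of the spin Dirac operator. We apply the identity behind the energy
bound of~\cite{DS} to arbitrary 1-forms with values in a flat bundle. It shows
that $D^2$ is comparable to the Hodge Laplacian in degrees $0$ and~$1$. So the
kernel of $D$ is controlled by the fundamental group, while its higher index is
given by the $\hat A$-class of~$M$. Theorems~\ref{Thm:abelian} and~\ref{Thm:neg} come from
comparing the two.

Several ingredients are borrowed from other settings. The operator $D$ comes from
the deformation complex of $G_2$-instantons; see~\cite{FU,DS}. The form $\omega$ plays
the role of Sullivan's triple product on a 3-manifold~\cite{Sul}, whose algebraic
consequences were studied in~\cite{DiSu,DrSh,Suciu}. Families of operators over the
dual torus go back to Lusztig~\cite{Lus}. The use of bounded primitives to produce a
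spectral gap is due to Gromov~\cite{Gromov}.

\subsection*{Scope}
The following questions are not settled here.
\begin{enumerate}
\item We find no new obstruction to holonomy exactly $G_2$. In that case the
fundamental group is finite, and our results reduce to known ones.
\item We need both forms to be closed. In particular, we do not decide whether
$S^7$ has a closed $G_2$-structure.
\item We use the inequality~\eqref{eq:tame}. We claim nothing for weaker conditions,
such as positivity of $\phy$ on associative planes alone.
\item We do not know whether the fundamental group of a tamed manifold is always
virtually abelian, or whether every aspherical tamed manifold is homotopy
equivalent to a flat one.
\end{enumerate}

\subsection*{Organisation}

Section~\ref{sec:pairs} contains the linear algebra of tamed pairs. In
Section~\ref{sec:vanish} we prove the vanishing theorem and deduce
Theorem~\ref{Thm:groups}. Theorem~\ref{Thm:abelian} and Observation~\ref{Obs:h} are proved in
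Section~\ref{sec:abelian}, Theorem~\ref{Thm:neg} in Section~\ref{sec:neg}, and
Theorem~\ref{Thm:spin7} in Section~\ref{sec:spin7}.

\section{Tamed pairs}\label{sec:pairs}

We fix conventions, turn~\eqref{eq:tame} into an inequality for all 2-forms, and
compare our definition with that of Donaldson and Segal.

\subsection{Linear algebra}

On $\R^7$, let
\[
  \phy_0=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}
  \qquad\text{and}\qquad\psi_0=*\phy_0\;.
\]
A 3-form on a 7-dimensional vector space is \emph{definite} if its contraction with
each nonzero vector has rank~$6$. The definite forms are the $GL(7,\R)$-orbit
of~$\phy_0$, whose stabiliser is~$G_2$; see~\cite[\S2.1]{DonBdy} and~\cite{Bryant}.

A 4-form $\psi$ on an oriented 7-manifold is \emph{positive} if it is identified
with $\psi_0$ at each point by an orientation-preserving isomorphism. It then
determines a $G_2$-structure, and hence a metric and a spin structure. All norms,
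Hodge stars and adjoints below refer to this metric. The 2-forms split
orthogonally as $\Lambda^2_7\oplus\Lambda^2_{14}$, and
\begin{equation}\label{eq:types}
  \abs{\psi\wedge\alpha}^2=3\abs{\alpha_7}^2\;,\qquad
  \alpha\wedge\alpha\wedge*\psi=\bigl(2\abs{\alpha_7}^2-\abs{\alpha_{14}}^2\bigr)\vol\;.
\end{equation}
So~\eqref{eq:tame} says that $\alpha\mapsto\alpha\wedge\alpha\wedge\phy$ is negative definite
on~$\Lambda^2_{14}$, and it holds for $\phy=*\psi$.

If $\alpha$ and $\beta$ take values in a Hermitian vector bundle, we write
$\alpha\wedge\bar\beta$ for the scalar form obtained from the wedge product and the
Hermitian metric.

\begin{lem}\label{lem:pointwise}
Let $(\phy,\psi)$ be a tamed pair on $M$. There are constants $C_1,C_2>0$ such that
every 2-form $\alpha$ with values in any Hermitian vector bundle satisfies
\begin{equation}\label{eq:pointwise}
  \abs\alpha^2\vol\le C_1\abs{\psi\wedge\alpha}^2\vol-C_2\,\alpha\wedge\bar\alpha\wedge\phy\;.
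\end{equation}
\end{lem}

\begin{proof}
Let $\alpha$ be real. By~\eqref{eq:tame} and compactness, there are $c,C,C'>0$ with
\[
  -\frac{\alpha\wedge\alpha\wedge\phy}{\vol}
  \ge c\abs{\alpha_{14}}^2-C\abs{\alpha_{14}}\abs{\alpha_7}-C\abs{\alpha_7}^2
  \ge\frac c2\abs{\alpha_{14}}^2-C'\abs{\alpha_7}^2\;.
\]
Together with~\eqref{eq:types}, this gives~\eqref{eq:pointwise}. In general, add up the
inequalities for the real and imaginary parts of the components of $\alpha$ in a
unitary frame.
\end{proof}

\subsection{The definition of Donaldson and Segal}\label{ssec:DS}

Let $\Omega$ be a $\Spin(7)$-structure on an 8-manifold, not necessarily closed. Orient
the manifold by $\Omega\wedge\Omega$. The 2-forms split as $\Lambda^2_7\oplus\Lambda^2_{21}$, where
$\beta\wedge\beta\wedge\Omega=-\abs\beta^2\vol$ on $\Lambda^2_{21}$. A closed 4-form $\Omega'$
\emph{tames} $\Omega$ if
\begin{equation}\label{eq:tame8}
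  \beta\wedge\beta\wedge\Omega'<0\qquad\text{for all }0\ne\beta\in\Lambda^2_{21}\;.
\end{equation}
The pair $(\Omega,\Omega')$ is then a \emph{tamed almost $\Spin(7)$-structure}~\cite[\S3.1]{DS}.

A \emph{tamed almost $G_2$-structure} on $M$ consists of a positive 4-form $\sigma$, not
necessarily closed, and closed forms $\phy'$, $\sigma'$ such that
$\Omega'=\sigma'+dt\wedge\phy'$ tames $\Omega=\sigma+dt\wedge*\sigma$ on $\R\times M$; see~\cite[\S3.2]{DS}.

\begin{lem}\label{lem:DS}
The manifold $M$ has a tamed almost $G_2$-structure if and only if it carries a tamed
pair.
\end{lem}

\begin{proof}
The elements of $\Lambda^2_{21}$ are the forms $\beta=\alpha+dt\wedge\xi$ with $\alpha\in\Lambda^2T^*M$
arbitrary and $\xi=-*(\sigma\wedge\alpha)$. For these,
\begin{equation}\label{eq:78}
  \beta\wedge\beta\wedge\Omega'
  =dt\wedge\bigl(\alpha\wedge\alpha\wedge\phy'+2\,\xi\wedge\alpha\wedge\sigma'\bigr)\;.
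\end{equation}
If $(\phy,\psi)$ is a tamed pair, put $\sigma=\psi$, $\phy'=\phy$ and $\sigma'=K\psi$.
Then~\eqref{eq:78} is negative for large $K$ by Lemma~\ref{lem:pointwise}.

Conversely, assume that~\eqref{eq:78} is negative for all $\alpha\ne0$. Then
$(\phy',\sigma')$ satisfies~\eqref{eq:tame}. A decomposable 2-form has square zero, so
$\eta_1\wedge\eta_2\wedge\sigma'\ne0$ for linearly independent covectors $\eta_1$, $\eta_2$. In other
words, the 3-form $\eta_1\wedge\eta_2\wedge\eta_3\wedge\sigma'/\vol$ on each cotangent space is
definite. Hence $\sigma'$ or $-\sigma'$ is positive. Since~\eqref{eq:tame} does not depend on
the sign of the 4-form, one of $(\phy',\pm\sigma')$ is a tamed pair.
\end{proof}

\section{A vanishing theorem}\label{sec:vanish}

From now on, $(\phy,\psi)$ is a tamed pair on $M$. It lifts to every covering space.

\subsection{The Dirac operator}

Let $E$ be a flat Hermitian vector bundle on a covering space $\hat M$ of $M$, and let
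$d$ denote the flat differential. For a 1-form $a$ with values in $E$, put
\[
  \curl a=*(\psi\wedge da)\;,\qquad\text{so that}\qquad
  \langle\curl a,b\rangle_{L^2}=\int\psi\wedge da\wedge\bar b\;.
\]
Because $\psi$ is closed, Stokes' theorem shows that $\curl$ is formally self-adjoint.
Since $\curl\circ\,d=0$, the image of $\curl$ is orthogonal to the exact forms. Define
\begin{equation}\label{eq:D}
  D(f,a)=(d^*a,\;df+\curl a)\qquad\text{on }\Omega^0(\hat M;E)\oplus\Omega^1(\hat M;E)\;.
\end{equation}
This operator is formally self-adjoint. Its symbol in the direction $\xi$ is $i$
times the map
\[
  (f,a)\longmapsto\bigl(-\langle\xi,a\rangle,\;f\xi+*(\psi\wedge\xi\wedge a)\bigr)\;.
\]
The last term is the cross product of $\xi$ and $a$, so this is Clifford
multiplication on the spinor bundle $\R\oplus T^*M$ of the $G_2$-structure. Thus, up to
a universal sign, $D$ has the same principal symbol as the spin Dirac operator
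twisted by $E$.

\begin{thm}\label{thm:vanish}
There is a constant $C$, depending only on $(M,\phy,\psi)$, such that
\begin{equation}\label{eq:main}
  \norm{df}^2+\norm{da}^2+\norm{d^*a}^2\le C\norm{D(f,a)}^2
\end{equation}
for all $\hat M$ and $E$ and all compactly supported $(f,a)$. If $\hat M$ is compact, then
\begin{equation}\label{eq:ker}
  \ker D=\mathcal H^0(\hat M;E)\oplus\mathcal H^1(\hat M;E)
\end{equation}
is the space of harmonic forms of degrees $0$ and $1$.
\end{thm}

\begin{proof}
Because $\phy$ is closed and $E$ is flat,
\[
  \int da\wedge d\bar a\wedge\phy=\int d(a\wedge d\bar a\wedge\phy)=0\;.
\]
Integrating~\eqref{eq:pointwise} for $\alpha=da$ gives $\norm{da}^2\le C_1\norm{\curl a}^2$. Since
$df$ is orthogonal to $\curl a$, we have
\[
  \norm{D(f,a)}^2=\norm{d^*a}^2+\norm{df}^2+\norm{\curl a}^2\;.
\]
This proves~\eqref{eq:main}. So elements of $\ker D$ are harmonic, and the converse is
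clear from~\eqref{eq:D}.
\end{proof}

\subsection{Hodge--Riemann inequalities}

Let $E$ be a flat Hermitian bundle of finite rank on $M$. Consider the Hermitian form
\[
  Q(u)=\bigl\langle u\cup\bar u\cup[\phy],[M]\bigr\rangle\qquad\text{on }H^2(M;E)\;.
\]
For holonomy $G_2$ and trivial coefficients, the following is the inequality
of~\cite[\S10.2]{Joyce}.

\begin{prop}\label{prop:HR}
The form $Q$ is negative definite on the kernel of
\[
  {}\cup[\psi]\colon H^2(M;E)\longrightarrow H^6(M;E)\;.
\]
In particular, a subspace on which $Q\ge0$ injects into $H^6(M;E)$, and its dimension
is at most $\dim H^1(M;E)$.
\end{prop}

\begin{proof}
Let $\alpha$ be a closed 2-form such that $\psi\wedge\alpha$ is exact. Then $b=*(\psi\wedge\alpha)$ is
orthogonal to all closed 1-forms. By~\eqref{eq:ker}, the pair $(0,b)$ is orthogonal to
$\ker D$. Since $D$ is elliptic and self-adjoint, we can solve $D(f,a)=(0,b)$. The form
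$df=b-\curl a$ is orthogonal to all exact forms, so it vanishes.

Hence $\alpha'=\alpha-da$ represents $[\alpha]$ and satisfies $\psi\wedge\alpha'=0$.
By~\eqref{eq:pointwise},
\[
  \norm{\alpha'}^2\le-C_2\,Q([\alpha])\;,
\]
so $Q([\alpha])<0$ unless $[\alpha]=0$. The last statement follows from Poincar\'e duality.
\end{proof}

\subsection{Restrictions on the fundamental group}

Define an alternating 3-form on $H^1(M;\R)$ by
\begin{equation}\label{eq:omega}
  \omega(\xi,\eta,\zeta)=\bigl\langle\xi\cup\eta\cup\zeta\cup[\psi],[M]\bigr\rangle\;.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:groups}]
Passing to a finite cover, we may assume that $\pi=\pi_1(M)$. A classifying space for
$\pi$ is obtained from $M$ by attaching cells of dimension at least $3$. So
$H^1(\pi;E)=H^1(M;E)$, and $H^2(\pi;E)$ is a subspace of $H^2(M;E)$.

The real class $u=\xi\cup\eta$ has $u\cup u=0$, so $Q(u)=0$. By Proposition~\ref{prop:HR}, we
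have $u=0$ if and only if $u\cup[\psi]=0$. By Poincar\'e duality, the latter means
$\omega(\xi,\eta,\,\cdot\,)=0$. So the map $\xi\cup$ has the same kernel, and hence the same
rank, as the skew form $\omega(\xi,\,\cdot\,,\,\cdot\,)$. This proves~(1).

If $H^4(\pi;\R)=0$, then $Q$ vanishes on $H^2(\pi;E)$. Hence this space injects into
$H^6(M;E)$, which gives the first claim in~(2). If also $H^3(\pi;\R)=0$, then
$u\cup\bar v=0$ for all $u\in H^2(\pi;E)$ and $v\in H^1(M;E)$. So $u\cup[\psi]=0$ by Poincar\'e
duality, and therefore $u=0$.
\end{proof}

\begin{ex}\label{ex:groups}
None of the following is the fundamental group of a tamed manifold.
\begin{enumerate}
\item The fundamental group of a closed orientable surface of positive genus. Here
$\xi\cup$ has rank $1$ for every $\xi\ne0$.
\item A group with an aspherical presentation that has more relators than
generators. Here $H^3=H^4=0$ and $H^2\ne0$. A random group of density $0<d<\frac12$ has
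such a presentation with probability tending to one~\cite{Oll}.
\item The fundamental group of a compact K\"ahler manifold with $b_1>0$. We follow
Dimca and Suciu's argument for 3-manifold groups~\cite{DiSu}. Suppose that $\xi\cup$
always has even rank. Since $b_1$ is even, for each $\xi\ne0$ there is a linearly
independent $\eta$ with $\xi\cup\eta=0$. Then $\xi$ and $\eta$ are the real parts of
holomorphic 1-forms $\theta$, $\theta'$ with $\theta\wedge\theta'=0$. These are independent over $\C$
because $[\theta\wedge\bar\theta]\ne0$. By the Castelnuovo--de Franchis theorem, $\xi$ is pulled
back from a curve. So $H^1$ is a countable union of rational subspaces pulled back
from curves, and hence equal to one of them. But then $\xi\cup$ has rank~$1$.
\end{enumerate}
\end{ex}

\begin{ex}\label{ex:fer}
Fern\'andez~\cite{Fer} found a closed $G_2$-structure on the nilmanifold with structure
equations $de^6=e^{12}$, $de^7=e^{13}$ and $de^1=\dots=de^5=0$. Like every closed spin
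7-manifold, it also has a coclosed $G_2$-structure~\cite{CN}. The image of $[e^2]\cup$ has
the basis $[e^{23}]$, $[e^{24}]$, $[e^{25}]$. Its rank is odd, so the manifold is not tamed.
\end{ex}

\section{Virtually abelian fundamental groups}\label{sec:abelian}

In this section we prove Theorem~\ref{Thm:abelian}. We first assume that
$\pi_1(M)\cong\Z^n$, and we identify $V=H^1(M;\R)$ with the space of harmonic 1-forms.

\subsection{The rank}

The following lemma combines Theorem~\ref{Thm:groups} with a known fact about real
3-forms; compare~\cite[Theorem~2]{DrSh}.

\begin{lem}\label{lem:rank}
We have $n\in\{0,1,3,7\}$. For each $\xi\ne0$, the kernel of the skew form
$\omega(\xi,\,\cdot\,,\,\cdot\,)$ is $\R\xi$. In particular, $\omega\ne0$ if $n=3$, and $\omega$ is definite
if $n=7$.
\end{lem}

\begin{proof}
Linearly independent classes in $H^1(\Z^n;\R)$ have nonzero product. So the
statement about the kernel follows from Theorem~\ref{Thm:groups}(1). For $n\ge2$ we
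obtain a nondegenerate 2-form on each tangent space $\xi^\perp$ of the unit sphere
$S^{n-1}\subset V$, and hence an almost complex structure. By the theorem of Borel and
Serre~\cite{BS}, we have $n-1\in\{2,6\}$.
\end{proof}

\subsection{The index over the dual torus}

Let $n\in\{3,7\}$, and let $\xi_1,\dots,\xi_n$ be a basis of $H^1(M;\Z)$. It orients $V$. Put
\[
  \alpha(M)=\bigl\langle\hat A(M)\cup\xi_1\cup\dots\cup\xi_n,[M]\bigr\rangle\;.
\]

\begin{prop}\label{prop:index}
The number $\alpha(M)$ depends only on the isomorphism type of the oriented real vector
space $V$ with the 3-form $\omega$.
\end{prop}

\begin{proof}
The torus $\hat T=V/2\pi H^1(M;\Z)$ parametrises the flat Hermitian line bundles $L_\xi$
on $M$, with connections $d+i\xi$. The operators~\eqref{eq:D} with coefficients in $L_\xi$
form a family $(D_\xi)$ of self-adjoint elliptic operators. It has an index in
$K^1(\hat T)$; see~\cite{AS} and~\cite[\S3]{APS}. By the index theorem for such
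families~\cite[Theorem~3.4]{APS},
\[
  \ch\ind(D_\xi)=\pm\int_M\hat A(M)\,\ch(\mathcal L)\;,
\]
where $\mathcal L\to M\times\hat T$ is the Poincar\'e line bundle. We have
$c_1(\mathcal L)=\pm\sum_j\xi_j\theta_j$, where $\theta_j\in H^1(\hat T;\Z)$ is the dual basis. Hence
\begin{equation}\label{eq:APS}
  \bigl\langle\ch\ind(D_\xi),[\hat T]\bigr\rangle=\eps_n\,\alpha(M)
\end{equation}
with a sign $\eps_n$ that depends only on $n$.

The cohomology of $\Z^n$ with coefficients in a nontrivial character vanishes. So
by~\eqref{eq:ker}, the operator $D_\xi$ is invertible for all $\xi\ne0$ in $\hat T$. It remains
to study the family near $\xi=0$. There, $D_\xi=D+A_\xi$ with
\[
  A_\xi(f,a)=\bigl(-i\langle\xi,a\rangle,\;if\xi+i*(\psi\wedge\xi\wedge a)\bigr)\;.
\]
Let $P$ be the orthogonal projection onto $K=\ker D$. By~\eqref{eq:ker}, we have
$K=\C\oplus V_\C$, where the first summand is spanned by the constant function
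$\kappa=\vol(M)^{-1/2}$. Give $V$ the $L^2$ inner product $(\,\cdot\,,\,\cdot\,)$, define
$\xi\times a\in V$ by $(\xi\times a,b)=\omega(\xi,a,b)$, and extend both complex linearly. Then
$c(\xi)=PA_\xi P$ acts on $K$ by
\begin{equation}\label{eq:model}
  c(\xi)(z,a)=\bigl(-i\kappa\,(\xi,a),\;i\kappa z\,\xi+i\,\xi\times a\bigr)\;.
\end{equation}
For $\xi\ne0$, this operator preserves $\C\oplus\C\xi$ and its orthogonal complement. It is
clearly invertible on the first space, and it is invertible on the second by
Lemma~\ref{lem:rank}. By homogeneity, $\norm{c(\xi)^{-1}}\le C\abs\xi^{-1}$.

For $s\in[0,1]$, consider
\[
  D_{\xi,s}=D+PA_\xi P+s\,(A_\xi-PA_\xi P)\;.
\]
With respect to $K\oplus K^\perp$, its diagonal blocks are $c(\xi)$ and
$D|_{K^\perp}+O(\abs\xi)$, and its off-diagonal blocks are $O(\abs\xi)$. The second diagonal
block has a uniformly bounded inverse for small $\xi$. So the Schur complement is
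$c(\xi)+O(\abs\xi^2)$, and $D_{\xi,s}$ is invertible for all $s$ and all small $\xi\ne0$.

Letting $s$ depend on $\xi$, we can therefore deform $(D_\xi)$, through families that are
invertible away from $0$, to one that equals $c(\xi)\oplus D|_{K^\perp}$ on a small ball $B$
around~$0$. By excision, $\ind(D_\xi)$ is the image of the class
$[c]\in K^1(B,\partial B)$ defined by the Hermitian matrices~\eqref{eq:model}. Hence the left
hand side of~\eqref{eq:APS} equals $\langle\ch[c],[B,\partial B]\rangle$.

Formula~\eqref{eq:model} involves only $\omega$, the number $\kappa>0$ and the inner product
on~$V$. The last two range over a connected set, and $c(\xi)$ is invertible for
$\xi\ne0$ whichever we choose. So $[c]$ depends only on $(V,\omega)$, and the evaluation on
$[B,\partial B]$ depends in addition only on the orientation of $V$.
\end{proof}

\subsection{Comparison with the torsion-free models}

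Proposition~\ref{prop:index} allows us to compute $\alpha(M)$ on any tamed manifold with
the same 3-form.

\begin{proof}[Proof of Theorem~\ref{Thm:abelian}]
Lemma~\ref{lem:rank}, applied to a finite cover $\hat M$ with fundamental group $\Z^n$, shows
that $n\in\{0,1,3,7\}$.

\emph{The case $n=3$.} Choose the basis so that $\omega(\xi_1,\xi_2,\xi_3)>0$. Orient $F$ so that
it is Poincar\'e dual to $\xi_1\cup\xi_2\cup\xi_3$. Then $\int_F\psi>0$. Since $F$ has trivial normal
bundle,
\[
  \alpha(\hat M)=\hat A(F)=-\tfrac18\sign(F)\;.
\]
Any two oriented 3-dimensional spaces with a positive 3-form are isomorphic. So by
Proposition~\ref{prop:index}, we may compute $\sign(F)$ for the torsion-free product
structure on $T^3\times K3$. There $\psi$ restricts on each fibre to the volume form of the
complex orientation. Hence $\sign(F)=-16$.

\emph{The case $n=7$.} Any two definite 3-forms are isomorphic. So we may compare
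$\hat M$ with the flat torus, and we get
\begin{equation}\label{eq:deg}
  \bigl\langle\xi_1\cup\dots\cup\xi_7,[\hat M]\bigr\rangle=\pm1\;.
\end{equation}
We may assume that $\hat M=\tilde M/A$ for a normal subgroup $A\cong\Z^7$ of $\pi=\pi_1(M)$,
where $\tilde M$ is the universal cover. Integrating the harmonic 1-forms of $\hat M$ gives a
map $\tilde M\to V^*$. It is equivariant for an affine action of $\pi$ on $V^*$, in which $A$ acts
as a lattice of translations. The induced Albanese map $\Phi\colon\hat M\to T=V^*/A$ has
degree $\pm1$ by~\eqref{eq:deg}. Deck transformations preserve $\psi$ and the orientation, so
they preserve $\omega$. Hence the linear parts of the action lie in a conjugate of $G_2$.

Suppose that $g\in\pi$ has prime order $p$. The group $G=\langle g\rangle$ injects into $\pi/A$, so it
acts freely on $\hat M$. It preserves the orientation of $T$ and has a fixed point there,
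because a finite group of affine maps of $V^*$ fixes a point. The graph of $\Phi$ and the
fixed point define two sections of the oriented bundle $(\hat M\times T)/G\to\hat M/G$. If $k$ is
their intersection number, then passing to the $p$-fold cover $\hat M\times T$ gives
$\deg\Phi=\pm pk$. This is a contradiction.

So $\pi$ is torsion-free. Stabilisers of points of $V^*$ meet $A$ trivially, so they are
finite and hence trivial. Therefore $X=V^*/\pi$ is a closed flat manifold with holonomy
in~$G_2$. The induced map $M\to X$ is a classifying map and has the same degree as~$\Phi$.
\end{proof}

\begin{cor}\label{cor:K3}
Let $Y$ be a closed simply connected 4-manifold. If $T^3\times Y$ is tamed, then $Y$ is
homeomorphic to a K3 surface.
\end{cor}

\begin{proof}
The manifold $Y$ is spin, and by Theorem~\ref{Thm:abelian} we can orient it so that
$\sign(Y)=-16$. The restriction of $Q$ to $H^2(Y;\R)$ is a real multiple $\lambda$ of the
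intersection form. By Proposition~\ref{prop:HR}, a subspace on which $Q\ge0$ has dimension
at most~$3$. Since $b^-(Y)\ge16$, this forces $\lambda>0$, and then $b^+(Y)\le3$. A simply
connected smooth spin 4-manifold with nonzero signature has $b^+\ge3$ by
Donaldson~\cite{Don86}. So $Y$ has the intersection form of a K3 surface, and the claim
follows from Freedman's classification~\cite{Free}.
\end{proof}

\begin{proof}[Proof of Observation~\ref{Obs:h}]
Let $Y=\#^3(S^2\times S^2)$. By Corollary~\ref{cor:K3}, the manifold $T^3\times Y$ is not tamed.

Choose an isometric embedding of $H^2(Y;\R)\cong\R^{3,3}$ into $H^2(K3;\R)\cong\R^{3,19}$ whose
image contains the three K\"ahler classes of a hyper-K\"ahler structure. This makes
$H^\bullet(T^3\times Y;\R)$ a subring of $H^\bullet(T^3\times K3;\R)$ that contains the top class and the
classes $[\phy]$, $[\psi]$ of the torsion-free product structure. So these classes satisfy
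the required inequalities for trivial coefficients. Every unitary local system on
$T^3\times Y$ is a sum of line bundles, and the nontrivial ones have no cohomology.
\end{proof}

\begin{rmk}
On $T^7$, we have $H^k(T^7;\R)=\Lambda^k\R^7$. So Proposition~\ref{prop:HR} says that the
averages of the two forms of a tamed pair again satisfy~\eqref{eq:tame}, although this
condition is not convex in $(\phy,\psi)$.
\end{rmk}

\section{Negatively curved summands}\label{sec:neg}

Let $X$ be as in Theorem~\ref{Thm:neg}, and put $\Gamma=\pi_1(X)$. We assume that $M=X\#N$ has a
tamed pair. We will show that $D$ has a spectral gap on a $\Gamma$-cover of $M$, and that
this contradicts the index theorem.

\subsection{Bounded primitives}

\begin{lem}\label{lem:bounded}
The lift of a closed 4-form $\sigma$ on $X$ to the universal cover $\tilde X$ has a bounded
smooth primitive.
\end{lem}

\begin{proof}
For negative curvature, this is~\cite[0.1.B]{Gromov}. In the locally symmetric case, use
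an Iwasawa decomposition to identify $\tilde X$ with a solvable Lie group with a
left-invariant metric and Lie algebra $\mathfrak a\oplus\mathfrak n$. Since
$\dim\mathfrak a\le\dim\mathfrak n$, we have $\dim\mathfrak a\le3$.

Let $Z\in\mathfrak a$ lie in the open positive Weyl chamber, and let $\Phi_t$ be the flow of the
corresponding left-invariant vector field. In a left-invariant frame adapted to the
root spaces, $d\Phi_t$ is diagonal. Its entries are $1$ on $\mathfrak a$ and at most $e^{-\delta t}$
on $\mathfrak n$, for some $\delta>0$ and all $t\ge0$. Among any four vectors of the frame, at
least one lies in~$\mathfrak n$. So $\Phi_t^*\sigma$ and its derivatives of any fixed order are
$O(e^{-\delta t})$, uniformly on $\tilde X$. By Cartan's formula,
$-\int_0^\infty\iota_Z\Phi_t^*\sigma\,dt$ is a bounded smooth primitive of $\sigma$.
\end{proof}

\subsection{A spectral gap}

Let $N_0\subset M$ be the complement of an open ball in $N$, and let $q\colon M\to X$ be a smooth
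map of degree one that collapses $N_0$ to a point. Let $\hat M\to M$ be the pullback of
$\tilde X\to X$ along~$q$. The preimage of $N_0$ in $\hat M$ is a disjoint union of copies
of~$N_0$.

\begin{lem}\label{lem:CS}
There is a constant $C$ such that every compactly supported 1-form $a$ on $\hat M$
satisfies $\abs{\langle\curl a,a\rangle}\le C\norm{da}^2$.
\end{lem}

\begin{proof}
By the Mayer--Vietoris sequence, we can write $\psi=q^*\sigma+d\beta+\psi_N$. Here $\sigma$ is a closed
4-form on $X$, and $\psi_N$ is closed and supported in the interior of $N_0$. By
Lemma~\ref{lem:bounded}, the lift of $q^*\sigma+d\beta$ to $\hat M$ equals $d\chi$ for a bounded 3-form
$\chi$. By Stokes' theorem,
\[
  \abs{\int_{\hat M}d\chi\wedge da\wedge\bar a}
  =\abs{\int_{\hat M}\chi\wedge da\wedge d\bar a}\le C\norm{da}^2\;.
\]

By Hodge theory on the compact manifold with boundary $N_0$, the restriction of $a$ to
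any copy of $N_0$ differs from a closed form $a'$ by at most $C\norm{da}_{L^2(N_0)}$ in
$L^2$-norm. Since $\psi_N$ is closed with support in the interior, Stokes' theorem gives
\[
  \abs{\int_{N_0}\psi_N\wedge da\wedge\bar a}
  =\abs{\int_{N_0}\psi_N\wedge da\wedge(\bar a-\bar a')}\le C\norm{da}^2_{L^2(N_0)}\;.
\]
Summing over all copies of $N_0$ and adding the first estimate proves the lemma.
\end{proof}

Since $\hat M$ is complete, $D$ is essentially self-adjoint on compactly supported forms.

\begin{prop}\label{prop:gap}
The $L^2$-spectrum of $D$ on $\hat M$ misses an interval $(0,\eps)$.
\end{prop}

\begin{proof}
The group $\Gamma$ contains a non-abelian free group, so it is not amenable. By Brooks'
theorem~\cite{Brooks}, we have $\norm f\le C\norm{df}$ for all compactly supported functions
on~$\hat M$. Let $s=(f,a)$ have compact support. By Lemma~\ref{lem:CS} and
Theorem~\ref{thm:vanish},
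\begin{align*}
  \abs{\langle Ds,s\rangle}
  &\le2\norm f\norm{d^*a}+\abs{\langle\curl a,a\rangle}\\
  &\le C\bigl(\norm{df}^2+\norm{d^*a}^2+\norm{da}^2\bigr)\le C'\norm{Ds}^2\;.
\end{align*}
If $\lambda$ lies in the spectrum, there are compactly supported $s_j$ of norm $1$ with
$\norm{(D-\lambda)s_j}\to0$. In the limit we get $\abs\lambda\le C'\lambda^2$. So $\lambda=0$ or
$\abs\lambda\ge1/C'$.
\end{proof}

\subsection{The higher index}

We use two standard facts about the index $\ind_\Gamma(D)\in K_1(C^*_r\Gamma)$ of the lift of $D$
to~$\hat M$.
\begin{enumerate}
\item The index is represented by the unitary $-\exp(\pi i\,h(D))$, where $h$ is any
continuous real function with $h(t)\to\pm1$ as $t\to\pm\infty$; see~\cite{Roe}. If the
$L^2$-spectrum misses an open interval, we can choose $h$ to take only the values $\pm1$ on
the spectrum. So the index vanishes in that case.
\item The index is the image of the $K$-homology class $q_*[D]\in K_1(X)$ under the assembly
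map $K_1(X)\to K_1(C^*_r\Gamma)$. This map is injective because $X$ is closed and
nonpositively curved~\cite{Kas,KS}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{Thm:neg}]
The class $[D]\in K_1(M)$ depends only on the principal symbol. So its Chern character
is $\pm\hat A(M)\cap[M]$. The component of $\ch q_*[D]$ in degree $7$ is therefore $\pm[X]\ne0$, and
$\ind_\Gamma(D)\ne0$ by~(2). This contradicts~(1) and Proposition~\ref{prop:gap}.
\end{proof}

\section{Dimension eight}\label{sec:spin7}

In even dimensions, the same idea already restricts the ordinary index. Let
$(\Omega,\Omega')$ be a tamed almost $\Spin(7)$-structure on $W$ as in Section~\ref{ssec:DS}. We use
the metric and orientation defined by $\Omega$, and write $\pi_7$ for the projection
onto~$\Lambda^2_7$.

\begin{proof}[Proof of Theorem~\ref{Thm:spin7}]
The $\Spin(7)$-structure identifies the half-spinor bundles $S^-$ and $S^+$ with $\Lambda^1$ and
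$\Lambda^0\oplus\Lambda^2_7$. Up to nonzero constant factors on the two summands, the operator
\[
  \mathcal D\colon\Omega^1(W)\longrightarrow\Omega^0(W)\oplus\Omega^2_7(W)\;,\qquad
  \mathcal Da=(d^*a,\pi_7\,da)\;,
\]
has the symbol of the Dirac operator from $S^-$ to $S^+$; see~\cite[\S10.6]{Joyce}. Hence
$\ind\mathcal D=-\hat A(W)$.

If $\mathcal Da=0$, then $da$ takes values in $\Lambda^2_{21}$. Since $\Omega'$ is closed, we have
$\int_Wda\wedge da\wedge\Omega'=0$, and so $da=0$ by~\eqref{eq:tame8}. Thus $\ker\mathcal D$ is the space of
harmonic 1-forms. The constant functions are orthogonal to the image of $\mathcal D$.
Therefore
\[
  \hat A(W)=\dim\operatorname{coker}\mathcal D-\dim\ker\mathcal D\ge1-b_1(W)\;.
\]
If $b_1(W)=0$, then $\hat A(W)\ne0$. The remaining claims follow from the vanishing theorems
of Lichnerowicz and of Atiyah and Hirzebruch; see~\cite[Chapter~IV]{LM}.
\end{proof}

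\begin{ex}
Equality holds for manifolds with holonomy $\Spin(7)$, which are simply connected with
$\hat A=1$. The quaternionic projective plane has a $\Spin(7)$-structure, since it is spin
and satisfies $p_1^2-4p_2+8\chi=0$; see~\cite[\S IV.10]{LM}. It also has $b_4>0$. But
$\hat A(\mathbb HP^2)=0$, so no $\Spin(7)$-structure on it is tamed by a closed 4-form.
\end{ex}

\end{document}
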